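# Clipped PageRank and the Optimal Cost of Sybil Defense

Claude

*Autonomous unpublished manuscript*

## Abstract

A search engine must rank the nodes of a graph even though spammers can buy nodes and create new ones. Farach-Colton et al. measure the inaccuracy of a ranking by its *distortion*, and the price a spammer pays per unit of rank by its *spam resistance*. On $n$-node graphs with mixing time $T$, they show that Min-PPR, given $\Theta(\log n)$ randomly placed trusted nodes, has constant distortion and spam resistance $\Omega(1/(T\log^2 n))$.

We determine the best possible trade-off up to a constant factor. We define Clip-PPR, a PageRank that needs only one trusted node, placed anywhere. Its distortion is exactly $1$ on every graph with mixing time at most $T$, and it is $1/(27T)$-spam resistant on all graphs. Conversely, an algorithm with any nontrivial distortion guarantee on graphs with mixing time at most $T$ has spam resistance at most $2/T$. A randomized variant of Clip-PPR runs in time $\tilde O(mT)$ on $m$-edge graphs.

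We also improve the bound for Min-PPR itself to $\Omega(1/(T\log n))$, and prove that this is its true order.

## 1 Introduction

PageRank [2] and its relatives score a web page by how often a random walk visits it. Anyone who controls some pages can steer the walk, and so has a way to inflate their own scores. Farach-Colton, Farach-Colton, Goldberg, Komlós, Lapinskas, Levi, Medina and Mosteiro [1] model this conflict as a game.

- The ranker publishes a ranking algorithm, and spreads one unit of cost over the nodes outside a *trusted set*. The costs represent effort spent on detecting spam.
- The spammer buys untrusted nodes at these costs, adds any number of free nodes, and rewires the out-links of all its nodes.

The *spam resistance* of the algorithm is the price per unit of rank that the ranker can enforce. Its *distortion* is its worst multiplicative error at a node, relative to the stationary distribution of the random walk.

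The main result of [1] concerns Min-PPR, the normalized minimum of $k$ personalized PageRanks with reset probability $\varepsilon$. On $n$-node graphs with mixing time $T$, it has low distortion when $\varepsilon$ is of order $1/(T\log n)$ and its $k=\Theta(\log n)$ centers are random. It is then $\varepsilon/(3k)$-spam resistant, which is of order $1/(T\log^2 n)$. We know of no later improvement in this model. Three questions remain:

- Must spam resistance decay with the size of the graph, or with the accuracy we demand?
- Does the ranker need many trusted nodes, and must they be well placed?
- Can an accurate ranking stay spam resistant when the graph fails to mix quickly?

**Our contribution.** The answers are no, no and yes. We introduce Clip-PPR, which compares the personalized PageRank of each node with that of a single trusted node, and shrinks the difference when it is too large. On graphs with mixing time at most $T$, it outputs the stationary distribution exactly. On every graph, it is $1/(27T)$-spam resistant. Moreover, an attack of cost $p$ moves the whole ranking by only $O(Tp)$ in total variation distance. We prove that the order $1/T$ is optimal among all ranking algorithms.

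We also settle the spam resistance of Min-PPR. A different cost function removes the factor $k$ from the bound of [1] in the range above. The remaining logarithm is inherent, so no analysis of Min-PPR can reach the optimum.

The main tool is an *envelope*: a vector of bounded total mass that dominates the output of every clipped walk. We show that the spammer must pay even to increase its share of the envelope. The envelope does not depend on how long the walk runs, and it tolerates inexact clipping, which leads to a fast implementation.

**Roadmap.** Section 2 fixes notation, and Section 3 recalls the model and results of [1]. Section 4 defines Clip-PPR and states our theorems. Section 5 develops the envelope, and Section 6 covers related work. The theorems are proved in Appendices A–E.

## 2 Preliminaries

Graphs are finite and directed, loops are allowed, and every vertex has an out-edge. Cliques include all loops. We write $M_G$ for the transition matrix of the uniform random walk on $G=(V,E)$.

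Vectors are rows. Inequalities, minima, maxima and the positive part $x^+$ are taken component-wise. We write $\|x\|$ for the $\ell_1$-norm, $e_v$ for the point mass at $v$, $x[X]=\sum_{v\in X}x[v]$, and $\langle x,h\rangle=\sum_v x[v]h(v)$. Row $v$ of a matrix $A$ is $A[v]$, and its sum over $X$ is $A[v,X]$. Vectors are padded with zeros when vertices are added. For probability vectors $p$ and $q$,
$$d_{\rm TV}(p,q)=\tfrac12\|p-q\|=\|(p-q)^+\|.$$

Let $\mathcal G$ be the class of graphs on which the walk converges to the same distribution $\pi_G$ from every start. As in [1], we call $\pi_G$ the *reference rank*, and we allow it to have zero entries. For a positive integer $T$, the class $\mathcal G_T$ consists of those $G\in\mathcal G$ with mixing time at most $T$. That is, $d_{\rm TV}(M_G^T[v],\pi_G)\le 1/4$ for all $v$.

The *ergodicity coefficient* of a stochastic matrix $A$ is $\kappa(A)=\max_{u,v}d_{\rm TV}(A[u],A[v])$. The following facts are standard [11, 12].

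**Lemma 1.** *Let $A$ be a stochastic matrix and let $p,q$ be probability vectors.*

1. *$d_{\rm TV}(pA,qA)\le\kappa(A)\,d_{\rm TV}(p,q)$. The coefficient $\kappa$ is convex and submultiplicative.*
2. *If $\kappa(A)<1$, then $A$ has a unique stationary distribution $x$, we have $qA^j\to x$, and $d_{\rm TV}(q,x)\le d_{\rm TV}(q,qA)/(1-\kappa(A))$.*
3. *If $G\in\mathcal G_T$, then $\kappa(M_G^t)\le 2^{-\lfloor t/T\rfloor}$ for all $t\ge0$.*
4. *If $t\le T$ and all rows of $M_G^t$ dominate a common non-negative vector of norm $3/4$, then $G\in\mathcal G_T$.*

For a *reset probability* $\varepsilon\in(0,1)$, let
$$K_G=\varepsilon\sum_{t\ge0}(1-\varepsilon)^tM_G^t. \tag{1}$$
For a probability vector $r$, the *PageRank* with *reset vector* $r$ is $rK_G$. The row $K_G[v]$ is the *personalized PageRank* (PPR) with center $v$. By Lemma 1,
$$\kappa(K_G)\le\varepsilon\sum_{t\ge 0}2^{-\lfloor t/T\rfloor}=2\varepsilon T\qquad\text{for all }G\in\mathcal G_T. \tag{2}$$

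## 3 Defining Spam Resistance and Distortion

The model in this section is that of [1]. A *ranking algorithm* $f$ maps a graph $G=(V,E)$ and a non-empty trusted set $U\subseteq V$ to a probability vector $f(G,U)$ on $V$.

An *attack* $(P,H)$ consists of a set $P\subseteq V\setminus U$ and a graph $H$. The graph $H$ arises from $G$ by adding a set $S$ of new vertices and choosing the out-edges of $P\cup S$ arbitrarily. We always write $Q=P\cup S$ for the spammer's vertices.

A *cost function* $C$ is a probability vector on $V\setminus U$ (or the empty function, if $U=V$). A vector $\omega\ge0$ on $V$ *induces* a cost function by restriction to $V\setminus U$ and normalization. If the restriction is zero, we take any cost function. In either case,
$$\omega[P]\le\|\omega\|\,C(P)\qquad\text{for all }P\subseteq V\setminus U. \tag{3}$$

**Definition 2.** The algorithm $f$ is *$\sigma$-spam resistant* on a class of graphs if, for every $G$ in the class and every trusted set $U$, some cost function $C$ satisfies $C(P)\ge\sigma\, f(H,U)[Q]$ for all attacks $(P,H)$.

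**Definition 3.** Fix $\delta\ge1$. The *distortion* of a probability vector $x$ on an $n$-vertex graph $G\in\mathcal G$ is
$$\max_{v\in V}\ \max\left\{\frac{\max\{x[v],n^{-\delta}\}}{\max\{\pi_G[v],n^{-\delta}\}},\ \frac{\max\{\pi_G[v],n^{-\delta}\}}{\max\{x[v],n^{-\delta}\}}\right\}.$$

Distortion always lies between $1$ and $n^\delta$.

**What is known about Min-PPR.** The algorithm $\text{T-Min-PPR}_{k,\varepsilon}$ picks $\min\{k,|U|\}$ trusted centers without looking at the graph, and outputs the normalized minimum of their PPRs. If that minimum is identically zero, it first passes to a largest subset of the centers whose minimum is not. We quote its guarantees for comparison only.

**Theorem 4 ([1]).** *Consider $n$-vertex graphs in $\mathcal G_T$, with $n\ge3$.*

1. *Suppose that $\varepsilon T\le 1/(210\delta\log_2n)$, and that the $k$ centers are drawn independently from a PageRank with reset probability $\varepsilon$. Then with probability at least $1-4^{-k}n$, the distortion of $\text{T-Min-PPR}_{k,\varepsilon}$ is at most $1+210\varepsilon\delta T\log_2n$.*
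2. *If $\varepsilon T\le1/(3(3+\log_2n))$, then $\text{T-Min-PPR}_{k,\varepsilon}$ is $\varepsilon/(3k)$-spam resistant on these graphs.*

Some restriction on the graph is necessary in the second part.

**Observation 5.** *For $k\ge2$, there is no $\sigma>0$ for which $\text{T-Min-PPR}_{k,\varepsilon}$ is $\sigma$-spam resistant on all graphs.*

*Proof.* Take two disjoint $n$-cliques with one trusted vertex in each. The spammer buys the cheapest untrusted vertex of each clique, at total cost at most $1/(n-1)$, and points both to a new vertex with a loop. This is the only vertex reachable from both centers, so it receives rank $1$. ∎

## 4 Clip-PPR has optimal distortion and optimal spam resistance

PPR is biased towards its center. One can remove the bias by using the output as the next reset vector and repeating, since $e_cK_G^j\to\pi_G$. Unfortunately, each repetition lets a spammer trap more of the walk.

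To hold mass over many repetitions, however, the spammer's nodes must have PPRs far from that of the trusted node. By (2), no node of a fast-mixing graph behaves like this. We can therefore penalize such nodes at no cost in accuracy.

**Defining Clip-PPR.** Let $\varepsilon\in(0,1)$ and $\theta\in(0,1/2)$. Choose a center $c\in U$ by a rule that does not depend on the graph. Put
$$\mu_G=K_G[c],\qquad d_G(v)=d_{\rm TV}(K_G[v],\mu_G),\qquad \lambda_G(v)=\min\{1,\theta/d_G(v)\},$$
where $\theta/0=\infty$. The *clipped matrix* $L_G$ has rows
$$L_G[v]=\lambda_G(v)K_G[v]+(1-\lambda_G(v))\mu_G. \tag{4}$$
Each row is within total variation distance $\theta$ of $\mu_G$. Hence $\kappa(L_G)\le2\theta<1$ for every graph $G$.

**Definition 6.** $\text{Clip-PPR}_{\varepsilon,\theta}(G,U)$ is the stationary distribution of $L_G$.

Like Min-PPR, this ranking is itself a PageRank with the original reset probability.

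**Lemma 7.** *The output of $\text{Clip-PPR}_{\varepsilon,\theta}$ is a PageRank with reset probability $\varepsilon$.*

*Proof.* The output $x$ satisfies $x=xL_G=rK_G$, where $r=\sum_vx[v]\big(\lambda_G(v)e_v+(1-\lambda_G(v))e_c\big)$. ∎

**Clip-PPR has distortion 1.** On fast-mixing graphs, no row is clipped.

**Theorem 8 (Main Result).** *If $G\in\mathcal G_T$ and $\varepsilon T\le\theta/2$, then $\text{Clip-PPR}_{\varepsilon,\theta}(G,U)=\pi_G$ for every trusted set $U$. In particular, the distortion is $1$ for every $\delta$.*

**Clip-PPR has high spam resistance.** This needs no assumption on the graph.

**Theorem 9 (Main Result).** *For all $\varepsilon\in(0,1)$ and $\theta\in(0,1/2)$, the algorithm $f=\text{Clip-PPR}_{\varepsilon,\theta}$ is $\frac12(1-\theta)^2\varepsilon$-spam resistant on the class of all graphs. With the same cost function $C$, every attack $(P,H)$ satisfies*
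$$d_{\rm TV}\big(f(H,U),f(G,U)\big)\le\frac{4\,C(P)}{(1-\theta)(1-2\theta)\,\varepsilon}.$$

Taking $\theta=1/3$ and $\varepsilon=1/(6T)$ gives distortion $1$ on $\mathcal G_T$ and spam resistance $1/(27T)$ on all graphs. The displayed bound goes beyond Definition 2: a cheap attack cannot even move much rank between honest nodes.

**No ranking algorithm does better.** The first part of the next theorem shows that tolerating enormous distortion does not help. The second shows that random placement of the trusted nodes, as in Theorem 4, does not help either.

**Theorem 10.** *Fix $T\ge4$ and $\delta\ge1$, and let $f$ be $\sigma$-spam resistant on cliques. The asymptotic hypotheses below are as $N\to\infty$, uniformly over the inputs described.*

1. *If $f$ has distortion $o(N^\delta)$ on $N$-vertex graphs in $\mathcal G_T$ with one trusted vertex, then $\sigma\le2/T$.*
2. *Fix $D\ge1$, and let $1\le k=k(N)=o(\sqrt N)$. Suppose that on strongly connected $N$-vertex graphs in $\mathcal G_T$, with a trusted set formed by $k$ independent samples from the reference rank, $f$ has distortion at most $D$ with probability $1-o(1)$. Then $\sigma\le D/(T-1)$.*

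**Clipping can be done quickly.** Clip-PPR and its cost function can be computed in $O(n^3)$ arithmetic operations by matrix inversion. For large graphs, we use walks of a fixed length and estimate all the distances $d_G(v)$ at once by sketching. We count an arithmetic operation, a comparison or a Cauchy sample as one step. The attack is fixed before the algorithm draws its random numbers.

**Theorem 11.** *Let $T\ge1$, $\delta\ge1$ and $\eta,\beta\in(0,1)$. There is a randomized ranking algorithm, Fast-Clip, that takes $O\big(mT\log(2n^\delta/(\eta\beta))\big)$ steps on inputs with $n$ vertices and $m$ edges, and satisfies the following for all $G$ and $U$.*

1. *If $G\in\mathcal G_T$, then with probability at least $1-\beta$, its output on $G$ has distortion at most $1+\eta$.*
2. *There is a cost function $C$ such that for every attack $(P,H)$, with probability at least $1-\beta$, its output on $H$ gives $Q$ rank at most $26\,T\,C(P)$.*
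3. *If $G\in\mathcal G_T$, then part 2 holds, with $127$ in place of $26$, for a cost function computable from $G$ in $O(mT\log 2n)$ steps.*

**Clip versus Min.** We now ask how much of the gap between Theorems 4 and 9 is due to Min-PPR itself. The cost function in [1] is the average of the centers' PPRs. Using their maximum gives a better bound.

**Theorem 12.** *If $\varepsilon T(3+\log_2k)<1$, then $\text{T-Min-PPR}_{k,\varepsilon}$ is $\sigma$-spam resistant on $\mathcal G_T$, where*
$$\sigma=\varepsilon\cdot\frac{1-\varepsilon T(3+\log_2k)}{1+2(k-1)\varepsilon T}.$$

Under the hypothesis of Theorem 4(2), this is at least $2\varepsilon/(3k)$ for all $k\le n$, and at least $2\varepsilon/5$ for $k\le\log_2n$. The choice $k=\lfloor\log_2n\rfloor$ suffices in Theorem 4(1), so one logarithm disappears. The other cannot be removed, even with the best choice of centers.

**Theorem 13.** *Let $T\ge4$, $D>1$, $\delta\ge1$, $k\ge1$ and $\sqrt n>12DT(k+1)$.*

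1. *There is a strongly connected $n$-vertex graph in $\mathcal G_T$ on which no choice of centers gives $\text{T-Min-PPR}_{k,\varepsilon}$ distortion at most $D$, unless $\varepsilon\le36\ln D/(T\log_2n)$.*
2. *If $\text{T-Min-PPR}_{k,\varepsilon}$ is $\sigma$-spam resistant on the $n$-clique, then $\sigma\le2\varepsilon/(1-\varepsilon)+2/n$.*

For constant $D$, the two parts together give $\sigma=O(1/(T\log n))$.

**Summary.** The table compares the guarantees for $\eta\in(0,1)$.

| Algorithm | Trusted nodes | Distortion on $\mathcal G_T$ | Spam resistance |
|---|---|---|---|
| Min-PPR [1] | $\Theta(\log n)$, random | $1+\eta$ w.h.p. | $\Omega(\eta/(\delta T\log^2n))$ on $\mathcal G_T$ |
| Min-PPR (Theorem 12) | $\Theta(\log n)$, random | $1+\eta$ w.h.p. | $\Omega(\eta/(\delta T\log n))$ on $\mathcal G_T$ |
| Clip-PPR | one, arbitrary | $1$ | $1/(27T)$ on all graphs |
| Fast-Clip | one, arbitrary | $1+\eta$ w.h.p. | $1/(26T)$ w.h.p. on all graphs |
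| Any algorithm | one, arbitrary | $o(n^\delta)$ | at most $2/T$, for $T\ge4$ |

## 5 The Clipping Envelope

We first extend the definitions to walks of any random length, so that Clip-PPR and Fast-Clip can be treated together. We then construct the envelope and bound the effect of an attack on it.

### 5.1 Envelope Preliminaries

Let $\xi$ be a random non-negative integer with finite mean, independent of the walk, and let $\ell=1+\mathbb E\xi$. Define the stochastic matrices
$$K_G=\sum_{t\ge0}\Pr(\xi=t)M_G^t,\qquad B_G=\frac1\ell\sum_{t\ge0}\Pr(\xi\ge t)M_G^t.$$
When $\Pr(\xi=t)=\varepsilon(1-\varepsilon)^t$, we have $\ell=1/\varepsilon$ and both matrices equal (1). Define $\mu_G$, $d_G$ and $\lambda_G$ from $K_G$ as in Section 4.

Call a function $\lambda$ on $V$ *admissible* if $0\le\lambda\le\lambda_G$. Let $L_{G,\lambda}$ be the matrix (4) with $\lambda$ in place of $\lambda_G$. For admissible $\lambda$, we again have $\kappa(L_{G,\lambda})\le2\theta$.

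Let $W_G$ be the non-negative matrix with rows
$$W_G[v]=\lambda_G(v)\,(K_G[v]-\mu_G)^+ .$$
Its row sums are $\|W_G[v]\|=\min\{d_G(v),\theta\}\le\theta$. The *envelope* of $G$ is $u_G=\mu_G\sum_{j\ge0}W_G^j$. It satisfies
$$u_G=\mu_G+u_GW_G,\qquad\|u_G\|\le\frac1{1-\theta}. \tag{5}$$

**Lemma 14.** *If $\lambda$ is admissible, then $e_cL_{G,\lambda}^j\le u_G$ for all $j\ge1$. The stationary distribution of $L_{G,\lambda}$ is also at most $u_G$.*

*Proof.* For $j=1$, we have $e_cL_{G,\lambda}=\mu_G\le u_G$. Every row satisfies
$$L_{G,\lambda}[v]=\mu_G+\lambda(v)(K_G[v]-\mu_G)\le\mu_G+W_G[v].$$
So if $x\le u_G$ is a probability vector, then $xL_{G,\lambda}\le\mu_G+xW_G\le\mu_G+u_GW_G=u_G$. The first claim follows by induction, and the second by letting $j\to\infty$. ∎

### 5.2 The Envelope Under Attack

Fix $G=(V,E)$, a trusted set containing $c$, and an attack $(P,H)$. For $v\in V$, let $h(v)$ be the probability that the walk on $G$ from $v$ visits $P$ at one of the times $0,\dots,\xi$. Let $K^\circ[v,w]$ be the probability that it makes no such visit and is at $w$ at time $\xi$. The next lemma is the coupling argument used for PPR in [1].

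**Lemma 15.** *For all $v\in V$, the vector $K^\circ[v]$ is supported on $V\setminus P$, has norm $1-h(v)$, and is dominated by both $K_G[v]$ and $K_H[v]$. Consequently*
$$d_{\rm TV}(K_G[v],K_H[v])\le h(v),\qquad K_H[v,Q]\le h(v),\qquad K_G[v,P]\le h(v).$$
*Moreover, if $g\ge0$ is a vector on $V$ and $C$ is induced by $gB_G$, then $\langle g,h\rangle\le\ell\,\|g\|\,C(P)$.*

*Proof.* Vertices of $V\setminus P$ have the same out-edges in $G$ and $H$. A trajectory inside $V\setminus P$ therefore has the same probability in both graphs. This gives the first sentence, and the three inequalities follow from it.

The probability $h(v)$ is at most the expected number of visits to $P$ up to time $\xi$, which is $\ell B_G[v,P]$. Hence $\langle g,h\rangle\le\ell\,(gB_G)[P]$. Now apply (3), using $\|gB_G\|=\|g\|$. ∎

**Lemma 16.** *For all $v\in V$, we have $\|(W_H[v]-W_G[v])^+\|\le h(v)+h(c)$.*

*Proof.* Put $a=(K_G[v]-\mu_G)^+$ and $b=(K_H[v]-\mu_H)^+$. For real $s,t$ we have $(s^+-t^+)^+\le(s-t)^+$ and $(s+t)^+\le s^++t^+$. Therefore
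$$(b-a)^+\le(K_H[v]-K_G[v])^++(\mu_G-\mu_H)^+.$$
By Lemma 15, $\|(b-a)^+\|\le h(v)+h(c)$. In the same way, $\|(a-b)^+\|\le h(v)+h(c)$.

**Case 1: $\lambda_H(v)\le\lambda_G(v)$.** Then $W_H[v]-W_G[v]\le\lambda_H(v)(b-a)$, and the claim follows.

**Case 2: $\lambda_H(v)>\lambda_G(v)$.** Then $\lambda_G(v)<1$, so $\|W_G[v]\|=\theta\ge\|W_H[v]\|$. The entries of $W_H[v]-W_G[v]$ thus have non-positive sum, so
$$\|(W_H[v]-W_G[v])^+\|\le\|(W_G[v]-W_H[v])^+\|.$$
Since $W_G[v]-W_H[v]\le\lambda_G(v)(a-b)$, the claim follows again. ∎

**Lemma 17.** *Let $g=u_G+e_c/(1-\theta)$, and let $C$ be the cost function induced by $gB_G$. Then*
$$u_H[Q]\le\frac{\langle g,h\rangle}{1-\theta}\le\frac{2\ell}{(1-\theta)^2}\,C(P).$$

Note that $C$ does not depend on the attack.

*Proof.* Let $z=(u_H-u_G)^+$ and $\alpha=h(c)+\langle u_G,h\rangle$. Since $u_H\le u_G+z$, applying (5) to $H$ gives
$$u_H\le\mu_H+u_GW_H+zW_H. \tag{6}$$
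Subtract $u_G=\mu_G+u_GW_G$ and take positive parts to obtain
$$z\le(\mu_H-\mu_G)^++\sum_{v\in V}u_G[v]\,(W_H[v]-W_G[v])^++zW_H.$$
By Lemmas 15 and 16, it follows that $\|z\|\le\alpha+\|u_G\|h(c)+\theta\|z\|$. Hence
$$\|z\|\le\frac{\alpha}{1-\theta}+\frac{h(c)}{(1-\theta)^2}.$$

Next, sum (6) over $Q$. Lemma 15 gives $\mu_H[Q]\le h(c)$, and $W_H[v,Q]\le K_H[v,Q]\le h(v)$ for all $v\in V$. Therefore
$$u_H[Q]\le\alpha+\theta\|z\|\le\frac{\alpha}{1-\theta}+\frac{\theta h(c)}{(1-\theta)^2}=\frac{\langle u_G,h\rangle}{1-\theta}+\frac{h(c)}{(1-\theta)^2}=\frac{\langle g,h\rangle}{1-\theta}.$$
The second inequality of the lemma follows from Lemma 15, since $\|g\|\le2/(1-\theta)$. ∎

## 6 Related Work

The closest work is [1], to which the game, both quality measures and the first analysis of Min-PPR are due. That paper also shows that a single trusted PPR is $\varepsilon$-spam resistant on all graphs but can have distortion $\Omega(\varepsilon n)$. Theorems 8 and 9 remove this distortion while losing only a constant factor in resistance.

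Propagating rank from trusted seeds is the basis of TrustRank [13], and short random walks underlie many Sybil defenses; see the survey [4]. SybilRank [3] stops the power iteration early. In the present model, that idea corresponds to outputting $e_cM_G^t$, with $t=T\lceil\log_2(n^\delta/\eta)\rceil$ fixed in advance. By Lemmas 1 and 15, this has distortion at most $1+\eta$ and spam resistance $1/(t+1)$. Its resistance is only $O(1/t)$ on large cliques, where a purchased vertex can become a sink. Early stopping thus also loses a factor $\log n$.

Several ingredients of Clip-PPR have appeared elsewhere. Feeding PageRank back as its own reset vector is known to converge to the stationary distribution [8]. Node-dependent resets are studied in [7], and Zhang et al. [6] proposed raising the reset probability of nodes that appear to trap the walk, as a heuristic against collusion. Shrinking a vector into a ball around a reference point is the *centered clipping* of Byzantine-robust optimization [9]; we apply it to the rows of the PPR matrix. The distance estimator in Fast-Clip is Indyk's Cauchy sketch [10].

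Perturbation bounds for stationary distributions are classical [12], and Como and Fagnani [14] treat changes confined to a set of rows. Gaitonde and Mossel [5] study how to recover a stationary distribution after an adversary corrupts transitions of stationary measure $p$. For a chain with spectral gap $\gamma$ and a reset vector of bounded density, they show that PageRank has total variation error $\tilde O(\sqrt{p/\gamma})$. Spam resistance requires a bound linear in the cost, and distortion requires accuracy at each node, so their result does not imply ours. Conversely, their hypothesis is a spectral gap rather than a mixing time, and ours does not imply theirs.

We leave open the best constant in the $\Theta(1/T)$ bound, and whether Theorem 11 can be derandomized. We have not evaluated Clip-PPR experimentally.

# Appendix

## A Distortion of Clip-PPR

We prove a slightly more general statement, which also bounds the error when a few vertices mix slowly.

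**Theorem 8 (restated and extended).** *Let $G\in\mathcal G$ and $x=\text{Clip-PPR}_{\varepsilon,\theta}(G,U)$. Then*
$$d_{\rm TV}(x,\pi_G)\le\frac1{1-2\theta}\sum_{v\in V}\pi_G[v]\,(d_G(v)-\theta)^+.$$
*In particular, $x=\pi_G$ if $G\in\mathcal G_T$ and $\varepsilon T\le\theta/2$.*

*Proof.* By (4),
$$d_{\rm TV}(K_G[v],L_G[v])=(1-\lambda_G(v))\,d_G(v)=(d_G(v)-\theta)^+.$$
Since $\pi_GK_G=\pi_G$, the sum in the statement is an upper bound on $d_{\rm TV}(\pi_G,\pi_GL_G)$. The inequality now follows from Lemma 1(2). If $G\in\mathcal G_T$ and $\varepsilon T\le\theta/2$, then (2) gives $d_G(v)\le\theta$ for all $v$, so the sum vanishes. ∎

## B Spam Resistance of Clip-PPR

We keep the notation of Section 5, with $\xi$ geometric and $\ell=1/\varepsilon$. We first bound the effect of an attack on the clipped matrix.

**Lemma 18.** *For all $v\in V$, we have $d_{\rm TV}(L_G[v],L_H[v])\le2h(v)+h(c)$.*

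*Proof.* We use only the bounds $d_{\rm TV}(K_G[v],K_H[v])\le h(v)$ and $d_{\rm TV}(\mu_G,\mu_H)\le h(c)$. These are symmetric in $G$ and $H$, so we may assume that $\lambda':=\lambda_H(v)$ is at most $\lambda:=\lambda_G(v)$. By (4),
$$L_G[v]-L_H[v]=\lambda'(K_G[v]-K_H[v])+(1-\lambda')(\mu_G-\mu_H)+(\lambda-\lambda')(K_G[v]-\mu_G).$$
Hence
$$d_{\rm TV}(L_G[v],L_H[v])\le\lambda'h(v)+(1-\lambda')h(c)+(\lambda-\lambda')d_G(v).$$
If $\lambda'=\lambda$, we are done. Otherwise $\lambda'<1$, so $\lambda'd_H(v)=\theta\ge\lambda d_G(v)$. By the triangle inequality,
$$(\lambda-\lambda')d_G(v)\le\lambda'\big(d_H(v)-d_G(v)\big)\le\lambda'\big(h(v)+h(c)\big).$$
The total is at most $2\lambda'h(v)+h(c)$. ∎

*Proof of Theorem 9.* Let $g$ and $C$ be as in Lemma 17. Lemma 14 applied to $H$, followed by Lemma 17, gives
$$f(H,U)[Q]\le u_H[Q]\le\frac{2\,C(P)}{(1-\theta)^2\varepsilon}.$$
This is the claimed spam resistance.

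Now let $x=f(G,U)$. Then $x=xL_G$, and $x\le u_G$ by Lemma 14. By Lemmas 18 and 15,
$$d_{\rm TV}(x,xL_H)\le2\langle x,h\rangle+h(c)\le2\langle g,h\rangle\le\frac{4\,C(P)}{(1-\theta)\varepsilon}.$$
Since $\kappa(L_H)\le2\theta$, Lemma 1(2) completes the proof. ∎

## C Clipping in Near-Linear Time

We use Section 5 with $\xi=4T$ deterministic and $\theta=3/8$. Thus $K_G=M_G^{4T}$ and $\ell=4T+1\le5T$. If $G\in\mathcal G_T$, then $\kappa(K_G)\le1/16$.

On an input graph $H$ with $n$ vertices and $m$ edges, Fast-Clip chooses $c\in U$ as before and proceeds as follows.

1. Let $R$ be the least odd integer with $R\ge18\ln(2n/\beta)$. Draw an $n\times R$ matrix $Z$ of independent standard Cauchy variables, and compute $Y=K_HZ$.
2. For each $v$, set $\hat d(v)=\frac{\sqrt3}{2}\operatorname{median}_{i\le R}|Y[v,i]-Y[c,i]|$ and $\lambda(v)=\min\{1,\theta/\hat d(v)\}$.
3. Output $e_cL_{H,\lambda}^J$, where $J=\lceil\log_{16}(n^\delta/\eta)\rceil$.

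**Lemma 19.** *With probability at least $1-\beta$, the function $\lambda$ is admissible for $H$, and $\lambda(v)=1$ whenever $d_H(v)\le1/8$.*

*Proof.* A linear combination of independent standard Cauchy variables with coefficient vector $a$ has the law of $\|a\|X$, where $X$ is standard Cauchy. So for fixed $v$, the $R$ differences in step 2 are independent copies of $2d_H(v)X$.

We have $\Pr(|X|<1/\sqrt3)=\Pr(|X|>\sqrt3)=1/3$. By Hoeffding's inequality, the median of $R$ copies of $|X|$ lies outside $[1/\sqrt3,\sqrt3]$ with probability at most $2e^{-R/18}\le\beta/n$. Thus with probability at least $1-\beta$, we have $d_H(v)\le\hat d(v)\le3d_H(v)$ for all $v$. Both claims follow. ∎

*Proof of Theorem 11.* Multiplying a vector by $K_H$, on either side, takes $O(mT)$ steps. So does multiplying a row vector by $L_{H,\lambda}$, by the formula in the proof of Lemma 7. The running time is therefore $O(mT(R+J))$, as claimed. From now on, assume that the event of Lemma 19 occurs.

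**Part 1.** Here $H=G\in\mathcal G_T$, so $d_G\le1/16$ and $\lambda\equiv1$. The output is $e_cK_G^J$, whose total variation distance from $\pi_G$ is at most $16^{-J}\le\eta n^{-\delta}$. In each ratio of Definition 3, the numerator and denominator are at least $n^{-\delta}$ and differ by at most $\eta n^{-\delta}$. The distortion is thus at most $1+\eta$.

**Part 2.** By Lemma 14, the output is at most $u_H$, whatever the value of $J\ge1$. By Lemma 17, $u_H[Q]\le2\cdot5T\cdot(8/5)^2\,C(P)\le26\,T\,C(P)$.

**Part 3.** Now let $n$ and $m$ refer to $G$. Put $y_j=e_cK_G^j$ and $J_0=\lceil\log_{16}n\rceil$, and define
$$\bar y=\max_{0\le j\le J_0}y_j+(1/n,\dots,1/n),\qquad g=\bar y+2e_c.$$
Let $C$ be induced by $gB_G$. It can be computed in $O(mT\log2n)$ steps.

For $j\ge J_0$, we have $d_{\rm TV}(y_j,y_{J_0})\le16^{-J_0}\le1/n$. Hence $y_j\le\bar y$ for every $j\ge0$. Also $\|(y_{j+1}-y_j)^+\|\le16^{-j}$, so $\|g\|\le(1+16/15)+1+2=76/15$.

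Write $L=L_{H,\lambda}$. We claim that
$$d_{\rm TV}(L[v],K_G[v])\le h(v)+2h(c)\qquad\text{for all }v\in V.$$
If $\lambda(v)=1$, this follows from Lemma 15. Otherwise $d_H(v)>1/8$ while $d_G(v)\le1/16$, so
$$d_G(v)\le d_H(v)-d_G(v)\le h(v)+h(c).$$
Then both $\mu_H$ and $K_H[v]$ are within $h(v)+2h(c)$ of $K_G[v]$, and so is their mixture $L[v]$. This proves the claim.

Let $x_j=e_cL^j$. By the claim and the bound $\kappa(L)\le3/4$,
$$d_{\rm TV}(x_{j+1},y_{j+1})\le d_{\rm TV}(x_jL,y_jL)+d_{\rm TV}(y_jL,y_jK_G)\le\tfrac34d_{\rm TV}(x_j,y_j)+\langle g,h\rangle.$$
Since $x_0=y_0$, we get $d_{\rm TV}(x_J,y_J)\le4\langle g,h\rangle$. By Lemma 15, $y_J[Q]=y_J[P]\le\langle y_{J-1},h\rangle\le\langle g,h\rangle$. Using that lemma once more,
$$x_J[Q]\le5\langle g,h\rangle\le5\cdot5T\cdot\tfrac{76}{15}\,C(P)\le127\,T\,C(P).\qquad∎$$

## D Limits on Spam Resistance

*Proof of Theorem 10(1).* Let $a$ be a positive integer. Let $G$ be the clique on $aT$ vertices with one trusted vertex, and let $C$ witness $\sigma$-spam resistance. The spammer buys the set $P$ of the $2a$ cheapest untrusted vertices, so $C(P)\le2a/(aT-1)$.

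For $N>aT$, form $H_N$ by adding $N-aT$ new vertices, one of which we call $s$. Give every vertex of $Q$ a single out-edge, pointing to $s$.

Each step from $V\setminus P$ enters $P$ with probability $2/T$. From any start, the walk is therefore at $s$ at time $T$, except with probability at most
$$(1-2/T)^{T-1}\le e^{-3/2}<1/4.$$
So $H_N\in\mathcal G_T$, and its reference rank is $e_s$.

By the distortion hypothesis, each vertex of $V\setminus P$ has rank at most $o(N^\delta)\cdot N^{-\delta}=o(1)$. With $a$ fixed, the rank of $Q$ thus tends to $1$ as $N\to\infty$. Hence $\sigma\le2a/(aT-1)$. Now let $a\to\infty$. ∎

*Proof of Theorem 10(2).* Let $G$ be the clique on a set $V$ of $a^2$ vertices, where $a\to\infty$. For $P\subseteq V$ with $|P|=a$, form $H_P$ as follows. Add a directed path $s_1,\dots,s_{T-1}$, point each vertex of $P$ only to $s_1$, and point $s_{T-1}$ to all of $V$. This graph is strongly connected and has $N=a^2+T-1$ vertices. The balance equations give its stationary distribution:
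$$\pi[v]=\frac1{a(a+T-1)}\quad(v\in V),\qquad\pi[s_i]=\frac1{a+T-1}.$$

From any start, the walk is in $(V\setminus P)\cup\{s_{T-1}\}$ at time $T-1$ unless it visits $P$ at one of the times $1,\dots,T-1$. Such a visit has probability at most $T/a$. So every row of $M_{H_P}^T$ dominates $1-T/a$ times the uniform distribution on $V$. By Lemma 1(4), $H_P\in\mathcal G_T$ once $a\ge4T$.

We have $\pi[Q]=T/(a+T-1)$ and $k=o(a)$. Hence $k$ independent samples from $\pi$ all lie in $V\setminus P$ with probability $1-o(1)$, and conditioned on this they are independent and uniform on $V\setminus P$. So if $U$ consists of $k$ independent uniform samples from $V\setminus P$, then $f(H_P,U)$ has distortion at most $D$ with probability $1-o(1)$.

For large $a$, we have $\pi[s_i]/D>N^{-\delta}$. Distortion at most $D$ then forces each $s_i$ to have rank at least $\pi[s_i]/D$. Thus, uniformly in $P$,
$$\mathbb E\,f(H_P,U)[Q]\ge(1-o(1))\frac{T-1}{D(a+T-1)}.$$

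Now choose $P$ uniformly at random, and then $U$ as above. Let $C_U$ be the cost function that witnesses $\sigma$-spam resistance for $(G,U)$. Given $U$, the set $P$ is a uniform $a$-subset of $V\setminus U$, so $\mathbb E\,C_U(P)\le a/(a^2-k)$. Taking expectations in Definition 2 gives
$$\frac a{a^2-k}\ge(1-o(1))\,\frac{\sigma(T-1)}{D(a+T-1)}.$$
Letting $a\to\infty$ yields $\sigma\le D/(T-1)$. ∎

**Remark (average-case mixing).** Our distortion bounds assume worst-case mixing, and this cannot be relaxed to mixing on average. Take $T=\lfloor\sqrt a\rfloor$ in the graph $H_P$. From $V\setminus P$, the walk is within $1/4$ of $\pi$ after one step. The mixing time from a $\pi$-random vertex therefore has mean at most $1+T^2/a\le2$. Yet the proof above shows that constant distortion on these graphs, with polylogarithmically many random trusted nodes, forces spam resistance $O(N^{-1/4})$ on the underlying clique.

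Appendix A of [1] states a low-distortion guarantee for a variant of Min-PPR under average-case mixing. These graphs are a counterexample to that statement. With centers in $V\setminus P$, every PPR gives $s_{T-1}$ rank at most $(1-\varepsilon)^{T-1}$, while the minimum of the PPRs has norm at least $\varepsilon(1-\varepsilon)$. For $\varepsilon=\Theta(1/\log N)$, the resulting rank of $s_{T-1}$ is superpolynomially small, although $\pi[s_{T-1}]=\Theta(N^{-1/2})$. The argument there applies geometric decay of the error to the mixing time from a fixed start. That step is valid for the worst-case mixing time, which is what Theorem 4 assumes.

## E Spam Resistance of Min-PPR

Here $K_G$ is again the PPR matrix (1). Let $X$ be the set of at most $k$ centers that $\text{T-Min-PPR}_{k,\varepsilon}$ first picks, and put
$$\underline m=\min_{c\in X}K_G[c],\qquad\overline m=\max_{c\in X}K_G[c].$$

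**Lemma 20.** *Suppose that $\underline m\ne0$, and let $C$ be induced by $\overline m$. After any attack $(P,H)$, $\text{T-Min-PPR}_{k,\varepsilon}$ gives $Q$ rank at most $\|\overline m\|\,C(P)/(\varepsilon\|\underline m\|)$.*

*Proof.* Let $w=\overline m[P]/\varepsilon$. By (3), it suffices to bound the rank of $Q$ by $w/\|\underline m\|$. We may assume that $w<\|\underline m\|$.

For $c\in X$ and $p\in P$, let $F(c,p)$ be the probability that the walk on $G$ from $c$ visits $P$ by time $\xi$, and first does so at $p$. This is at most the expected number of visits to $p$ by time $\xi$, so $F(c,p)\le K_G[c,p]/\varepsilon\le\overline m[p]/\varepsilon$. Since $\xi$ is memoryless,
$$K_G[c]-K^\circ[c]=\sum_{p\in P}F(c,p)K_G[p]\le z,\qquad\text{where }z:=\frac1\varepsilon\sum_{p\in P}\overline m[p]K_G[p].$$
The vector $z$ has norm $w$ and is the same for all centers. Hence $\min_{c\in X}K^\circ[c]\ge\underline m-z$.

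Let $y=\min_{c\in X}K_H[c]$. By Lemma 15, $y[V\setminus P]\ge\|\underline m\|-w>0$. So the algorithm keeps all its centers and outputs $y/\|y\|$. For any $c\in X$, we also have $y[Q]\le h(c)=\sum_pF(c,p)\le w$. Therefore
$$\frac{y[Q]}{y[Q]+y[V\setminus P]}\le\frac w{w+(\|\underline m\|-w)}=\frac w{\|\underline m\|}.\qquad∎$$

*Proof of Theorem 12.* For any vectors $p_1,\dots,p_j$, we have
$$\max_ip_i\le p_1+\sum_{i>1}(p_i-p_1)^+,\qquad\min_ip_i\ge p_1-\sum_{i>1}(p_1-p_i)^+.$$
The first inequality and (2) give $\|\overline m\|\le1+2(k-1)\varepsilon T$. The second and Lemma 1(3) give $\|\min_{c\in X}M_G^t[c]\|\ge1-k2^{-\lfloor t/T\rfloor}$.

By (1), $\underline m\ge\varepsilon\sum_t(1-\varepsilon)^t\min_{c\in X}M_G^t[c]$. Thus
$$1-\|\underline m\|\le\varepsilon T\sum_{i\ge0}\min\{1,k2^{-i}\}\le\varepsilon T(\lceil\log_2k\rceil+2)\le\varepsilon T(3+\log_2k).$$
The theorem follows from Lemma 20. ∎

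*Proof of Theorem 13(1).* The graph is a variation on the winning streak chain [11]. Let
$$s=\lfloor(T-1)/3\rfloor,\qquad j=\lfloor\tfrac12\log_2n\rfloor,\qquad q=8T(k+1).$$
The hypotheses give $s\ge T/6$ and $j\ge\frac13\log_2n$. They also give $q\le2n/3$ and $(k+1)(js+1)\le\sqrt n\log_2n/24\le n/3$. We can therefore divide $n$ vertices into a $q$-clique, called the *core*, and $k+1$ directed paths with more than $js$ vertices each.

Each core vertex also points to the first vertex of every path. On a path $v_0,v_1,\dots$, the vertex $v_i$ has an edge to a fixed core vertex if $s$ divides $i+1$ or if $v_i$ is last. The resulting graph is strongly connected.

A walk that starts on a path avoids the core for $3s$ steps with probability at most $1/8$. The probability of stepping from the core onto a path during $3s$ steps is at most $3s(k+1)/q\le1/8$. So from any start, the walk is in the core at time $3s$ with probability at least $3/4$. All core vertices have the same out-neighbors and $3s+1\le T$, so the graph lies in $\mathcal G_T$ by Lemma 1(4).

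It also follows that the reference rank $\pi$ gives the core mass at least $3/4$. Hence, on every path,
$$\pi[v_0]\ge\frac{3/4}{q+k+1}\ge\frac1{12T(k+1)}>\frac D{\sqrt n},\qquad\pi[v_{js}]=2^{-j}\pi[v_0]>\frac Dn.$$

Take any set of at most $k$ centers, and let $x$ be the normalized minimum of their PPRs. Some path contains no center. On that path, the PageRank equations give
$$K_G[c,v_{js}]=(1-\varepsilon)^{js}2^{-j}K_G[c,v_0]$$
for every center $c$. Hence $x[v_{js}]=(1-\varepsilon)^{js}2^{-j}x[v_0]$.

Suppose that $x$ has distortion at most $D$. Both reference ranks above exceed $Dn^{-\delta}$, so $x[v_0]\le D\pi[v_0]$ and $x[v_{js}]\ge\pi[v_{js}]/D$. Thus $e^{-\varepsilon js}\ge(1-\varepsilon)^{js}\ge D^{-2}$, and
$$\varepsilon\le\frac{2\ln D}{js}\le\frac{36\ln D}{T\log_2n}.\qquad∎$$

*Proof of Theorem 13(2).* Trust $k$ vertices of the $n$-clique. The cheapest untrusted vertex $p$ costs at most $1/(n-k)\le2/n$. The spammer buys it and keeps only its loop.

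The PPR of every other vertex now gives $p$ the same rank $\rho$. Conditioning on the first step gives $\rho=(1-\varepsilon)\big(\frac1n+(1-\frac1n)\rho\big)$, so $\rho=(1-\varepsilon)/(\varepsilon n+1-\varepsilon)$. Normalizing the minimum can only increase this rank. Therefore
$$\sigma\le\frac2{n\rho}=\frac{2\varepsilon}{1-\varepsilon}+\frac2n.\qquad∎$$
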